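# The critical Lane–Emden system with Neumann conditions: a sharp threshold for boundary bubbling, and the Lin–Ni problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\mu u=v^q$, $-\Delta v+\mu v=u^p$ with Neumann conditions on an arbitrary smooth bounded domain, for every $(p,q)$ on the critical hyperbola. Pistoia and Schiera asked whether solutions blow up at a boundary point as $\mu\to\infty$. The answer changes at $\min\{p,q\}=3/(N-2)$. At or above this value, ground states exist for every $\mu$ and concentrate at a maximum point of the mean curvature, at a rate we determine. Below it, there are no solutions of bounded energy as $\mu\to\infty$. In this second range we also prove the Lin–Ni conjecture for solutions of bounded energy, on every domain. The energy bound can be dropped given a recently announced classification of entire solutions.

## 1. Introduction

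Let $N\ge3$ and let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. Let $H$ be the mean curvature of $\partial\Omega$, positive for a ball, so that $H_{\max}=\max H>0$. We consider classical solutions of
$$
-\Delta u+\mu u=v^q,\quad -\Delta v+\mu v=u^p,\quad u,v>0\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega, \tag{1.1}
$$
where $\mu>0$ and
$$
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N},\qquad 0<q\le p .
$$
Thus $\frac2{N-2}<q\le\frac{N+2}{N-2}$. We allow $q\le1$. Put
$$
\alpha=\frac N{p+1},\qquad \beta=\frac N{q+1},\qquad \tau=q(N-2),\qquad \gamma=\min\{N-2,\tau-2\}.
$$
Note that $\gamma\ge1$ exactly when $q\ge 3/(N-2)$.

The *energy* of a solution is $E=\int u^{p+1}=\int v^{q+1}$. The constant solution $(\mu^{\alpha/2},\mu^{\beta/2})$ has energy $|\Omega|\mu^{N/2}$. Let $\Lambda_\mu$ be the best constant in
$$
\|w\|_{p+1}\le\Lambda_\mu\|-\Delta w+\mu w\|_{(q+1)/q},\qquad w\in W^{2,(q+1)/q}(\Omega),\quad \partial_\nu w=0. \tag{1.2}
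$$
Every solution has $E\ge\Lambda_\mu^{-N/2}$. A *ground state* is a solution for which equality holds.

Let $(U,V)$ be the positive radial solution of
$$
-\Delta U=V^q,\qquad -\Delta V=U^p\qquad\text{in }\mathbb R^N \tag{1.3}
$$
with $U(0)=1$, and let $E_0$ be its energy. The *bubbles* are the pairs $U_{\delta,\xi}=\delta^{-\alpha}U(\frac{\cdot-\xi}\delta)$, $V_{\delta,\xi}=\delta^{-\beta}V(\frac{\cdot-\xi}\delta)$.

### Previous results

For $p=q$ the system reduces to the critical scalar equation. There, ground states exist in every dimension [1, 20], and as $\mu\to\infty$ they concentrate at maximum points of $H$ [2, 15, 18].

Lin and Ni [12] conjectured that for small $\mu$ the scalar equation has only the constant solution. This is true for convex domains in $\mathbb R^3$ [21]. It is also true for solutions of bounded energy on mean convex domains when $N=3$ or $N\ge7$ [7]. It fails for balls when $N=4,5,6$ [3], and for suitable nonconvex domains in every dimension [19].

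Much less is known for the critical system. There are radial solutions in a ball [4], least energy solutions of the problem with $\mu=0$ for some exponents [17], and constructions in symmetric domains (see the introduction of [16]). Pistoia and Schiera [16] construct boundary bubbles for the slightly subcritical system with $\mu$ fixed, when $N\ge4$, $q>1$ and $q\ge4/(N-2)$. They state that the existence of nonconstant solutions of (1.1) for large $\mu$ is open, and they ask:

* **(Q2)** Are there solutions blowing up at a boundary point as $\mu\to\infty$?
* **(Q4)** Is the constant the only solution when $\mu$ is small?

I know of no later answer to either question for the critical system on general domains.

### New results

**Theorem 1.** *Let $q\ge 3/(N-2)$.*

*(a) For every $\mu>0$ there is a ground state, and its energy is less than $E_0/2$. In particular it is nonconstant when $|\Omega|\mu^{N/2}\ge E_0/2$.*

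*(b) Consider any sequence of ground states with $\mu\to\infty$. Along a subsequence there are $\xi\in\partial\Omega$ and $\delta\to0$ such that*
$$
\|u-U_{\delta,\xi}\|_{p+1}+\|v-V_{\delta,\xi}\|_{q+1}\to0,\qquad H(\xi)\to H_{\max}.
$$
*The rate of concentration is*
$$
\begin{array}{ll}
\delta\asymp\mu^{-1}&\text{if }\gamma>2,\\
\delta\asymp\mu^{-1}(\log\mu)^{-j}&\text{if }\gamma=2,\\
\delta\asymp\mu^{-\gamma/(2\gamma-2)}&\text{if }1<\gamma<2,\\
\log(1/\delta)\asymp\sqrt\mu&\text{if }\gamma=1,
\end{array}
$$
*where $j=2$ if $(N,q)=(4,2)$ and $j=1$ otherwise.*

**Theorem 2.** *Let $q<3/(N-2)$. For every $E_1$ there is $\mu_1$ such that (1.1) has no solution with $E\le E_1$ when $\mu>\mu_1$.*

Theorem 2 excludes every configuration of finitely many boundary or interior bubbles, including clusters and towers. So (Q2), understood as usual for solutions of bounded energy, has a positive answer exactly when $q\ge3/(N-2)$. The negative range has no scalar counterpart. It is nonempty in every dimension, and it contains pairs with $p,q>1$ when $N=3,4$.

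**Corollary.** *Inequality (1.2) holds with the half-space constant $(E_0/2)^{-2/N}$ for some $\mu>0$ if and only if $q<3/(N-2)$.*

For the last theorem, consider the statement

**(C)** every positive classical solution of (1.3) is a bubble.

A proof of (C) is announced in the preprint [5]. I keep it as an explicit hypothesis, and it is used only in Theorem 3(b).

**Theorem 3.** *Let $q<3/(N-2)$.*

*(a) For every $E_1$ there is $\mu_0>0$ such that, for $\mu<\mu_0$, every solution with $E\le E_1$ is constant.*

*(b) If (C) holds, there is $\mu_0>0$ such that, for $\mu<\mu_0$, every solution is constant.*

No convexity is assumed. By [19], part (b) cannot hold on the whole hyperbola. I do not prove that $3/(N-2)$ is the exact threshold in Theorem 3.

### Method

Near a concentration point, at distance $d$, we bound the energy density by a multiple of $d^{-N-\gamma}$. We then build a vector field, tangent to $\partial\Omega$, that is conformal to first order at *all* concentration points simultaneously. The error in the Pohozaev identity is then controlled by $\int d^{1-N-\gamma}$, which converges exactly when $\gamma<1$. This gives Theorems 2 and 3(a) without a bubble decomposition.

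For Theorem 1 we move a solution to a point of larger mean curvature by a volume-preserving map. One computation then gives both existence and location.

The selection of concentration points and the closest-pair argument of Section 7 follow ideas of Schoen, as developed in [6, 10]. The Pohozaev identity for systems goes back to [14].

## 2. Preliminaries

We use the identities
$$
\alpha+\beta=N-2,\quad p\alpha=\beta+2,\quad q\beta=\alpha+2,\quad \beta(pq-1)=2p+2,\quad \tau-2=(q+1)\alpha .
$$
In particular $pq>1$ and $\gamma>\alpha$. Also $p>\frac N{N-2}$ and $p\gamma>N$.

*Rescaling by $\lambda$ at $x_0$* means passing to $(\lambda^\alpha u,\lambda^\beta v)(x_0+\lambda\,\cdot)$. It replaces $\mu$ by $\mu\lambda^2$ and preserves both the energy and the best constant. The function
$$M=\max\{u^{1/\alpha},v^{1/\beta}\}$$
scales as an inverse length, and $\int M^N\le2E$.

Balls are always intersected with the current domain. We write $\langle x\rangle=1+|x|$, and $\Gamma$ is the fundamental solution of $-\Delta$. The positive constants $C,c,\sigma$ may change from line to line. We pass to subsequences freely and usually omit their index.

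**Bubbles.** We use the following facts from [9, 11, 13]. For $f,g\ge0$,
$$\int f\,(\Gamma*g)\le E_0^{-2/N}\|f\|_{(p+1)/p}\|g\|_{(q+1)/q}.$$
For nonzero $f,g$, equality holds only if they are multiples of $U_{\delta,\xi}^p$ and $V_{\delta,\xi}^q$. Moreover
$$
V\asymp\langle x\rangle^{2-N},\qquad U\asymp\langle x\rangle^{-\gamma}\ \ (\tau\ne N),\qquad U\asymp\langle x\rangle^{2-N}\log(2+|x|)\ \ (\tau=N).
$$
Integrating the radial equations gives $-rU'\asymp U$ and $-rV'\asymp V$ for $r\ge1$.

**Linear estimates.** Let $G$ be the Neumann Green function of $-\Delta+\mu$ on $\Omega$. It is positive, symmetric and decreasing in $\mu$. Hence $\Lambda_\mu$ is nonincreasing in $\mu$. The following standard bounds come from the Gaussian estimates for the Neumann heat kernel [8], local regularity and the spectral gap.

For $\mu\ge1$,
$$
G+|x-y||\nabla_xG|\le C|x-y|^{2-N}e^{-\sigma\sqrt\mu|x-y|},\qquad G\ge c|x-y|^{2-N}\ \text{ if }\sqrt\mu|x-y|\le1. \tag{2.1}
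$$
For $\mu\le1$,
$$
\Big|G-\frac1{\mu|\Omega|}\Big|+|x-y||\nabla_xG|\le C|x-y|^{2-N},\qquad G\asymp|x-y|^{2-N}+\mu^{-1}. \tag{2.2}
$$
Elliptic estimates, (2.1) and Liouville's theorem give the following.

**(G)** Suppose $\mu\ge1$ and we rescale by $\lambda$, with $\mu\lambda^2\to0$. Then the domains converge to $\mathbb R^N$ or a half-space. The rescaled Green functions converge, with their gradients and locally uniformly off the diagonal, to $\Gamma(x-y)$ or to $\Gamma(x-y)+\Gamma(x-y^*)$. Here $y^*$ is the reflection of $y$.

We also use the local maximum principle. Suppose $-\Delta w+\mu w=h$, $\partial_\nu w=0$, $x\in\overline\Omega$ and $r\le\operatorname{diam}\Omega$. Then
$$
|w(x)|\le C\operatorname*{avg}_{B_r(x)}|w|+Cr^2\sup_{B_r(x)}|h|. \tag{2.3}
$$
The constant does not depend on $\mu$, because $-\Delta|w|\le|h|$.

**Pohozaev identity.** For a vector field $X$ put $P=\frac12(DX+DX^T)-I$. For a solution put
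$$
\mathcal L=\nabla u\cdot\nabla v+\mu uv-\frac{u^{p+1}}{p+1}-\frac{v^{q+1}}{q+1},
$$
$$
\mathcal J=(X\cdot\nabla u+\alpha u)\nabla v+(X\cdot\nabla v+\beta v)\nabla u-\mathcal LX .
$$
Differentiation gives
$$
\operatorname{div}\mathcal J=2P\nabla u\cdot\nabla v-(\operatorname{tr}P)\mathcal L-2\mu uv. \tag{2.4}
$$
If $X$ is tangent to the boundary, then $\mathcal J\cdot\nu=0$ there.

## 3. Concentration points and an adapted vector field

**Lemma 3.1.** *There is $\theta_0\in(0,1)$ such that the following hold for all solutions, uniformly in $\mu$.*

*(a) Let $\lambda=1/M(y)$, $\theta\le\theta_0$ and $\theta\lambda\le\operatorname{diam}\Omega$. If $M\le2/\lambda$ on $B_{\theta\lambda}(y)$, then $\lambda^\alpha u$ or $\lambda^\beta v$ has average at least $c$ on this ball.*

*(b) If $r\le\operatorname{diam}\Omega$ and $rM(x)\ge\eta>0$, then $\int_{B_r(x)}M^N\ge c(\eta)>0$.*

*Proof.* (a) Suppose $u(y)=\lambda^{-\alpha}$. Then (2.3) gives $1\le C\operatorname{avg}(\lambda^\alpha u)+C\theta^2$. The case $v(y)=\lambda^{-\beta}$ is the same.

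(b) Let $y$ maximize $(r-|y-x|)M(y)$ on $\overline{B_r(x)}$, and put $\rho=(r-|y-x|)/2$. Then $M\le2M(y)$ on $B_\rho(y)$ and $\rho M(y)\ge\eta/2$. Apply (a) with $\theta=\min\{\theta_0,\eta/2\}$, and then Hölder's inequality. ∎

**Lemma 3.2.** *Let $R\ge2$. Every solution has a finite nonempty set $S\subset\overline\Omega$ such that, with $d=\operatorname{dist}(\cdot,S)$:*

1. *$dM\le R$ in $\Omega$;*
2. *$|z-z'|\min\{M(z),M(z')\}\ge R$ for distinct $z,z'\in S$;*
3. *$M(x)\le2M(z)$ if $z\in S$ and $|x-z|\le\frac12\operatorname{dist}(z,S\setminus\{z\})$;*
4. *$\#S\le1+CE$.*

*Proof.* Let $x_1$ maximize $M$. Let $x_{j+1}$ maximize $M$ on
$$Z_j=\{x\in\overline\Omega:\operatorname{dist}(x,\{x_1,\dots,x_j\})M(x)\ge R\},$$
as long as this set is nonempty. The values $M(x_j)$ do not increase, which gives (2). So the process stops, and (1) follows.

Property (3) is clear for $x_1$. If it failed for $x_j$ at a point $x$, then $x\in Z_{j-1}$, contradicting the choice of $x_j$. Finally, the balls $B_{1/M(x_j)}(x_j)$ are disjoint, and Lemma 3.1(b) applies to those with $j\ge2$. This gives (4). ∎

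The constant in the next lemma does not depend on how close the points are to each other or to the boundary.

**Lemma 3.3.** *Let $S\subset\overline\Omega$ be nonempty with $\#S\le n_0$. There is $X\in C^2(\overline\Omega;\mathbb R^N)$, tangent to $\partial\Omega$, such that $\|X\|_{C^2}\le C(n_0,\Omega)$ and $P=0$ on $S$. In particular $|P|\le Cd$.*

*Proof.* Let $z\in\overline\Omega$, $0<\rho\le\rho_0(\Omega)$, and let $W$ be a symmetric matrix. We first construct a tangent field $Y$, supported in $B_\rho(z)$, with
$$\tfrac12(DY+DY^T)(z)=W,\qquad \|Y\|_{C^2}\le C|W|/\rho .$$
Let $\chi$ be a standard cutoff for $B_\rho(z)$. If $\operatorname{dist}(z,\partial\Omega)\ge\rho$, take $Y=\chi\,W(x-z)$.

Otherwise use coordinates at the nearest boundary point. In them $\Omega=\{x_N>\varphi(x')\}$ locally, $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $z=(0,h)$ with $h<\rho$. Write $W=\begin{pmatrix}W'&w\\ w^T&W_{NN}\end{pmatrix}$ and $t=x_N-\varphi(x')$. Set
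$$
Z=W'x'+2(t-h)w,\qquad Y=\chi\cdot\big(Z,\ W_{NN}t+\nabla\varphi\cdot Z\big).
$$
This field is tangent where $t=0$. It has the required derivative at $z$, since $Z$ and $\nabla\varphi$ vanish there. The $C^2$ bound is immediate.

Now start from $X=0$ and add the points of $S$ one at a time. For a new point $z$, let $\rho$ be the smaller of $\rho_0$ and half the distance from $z$ to the previous points. Since $P$ vanishes at those points, $|P(z)|\le C(1+\|X\|_{C^2})\rho$. Add the field $Y$ with $W=-P(z)$. The previous points are unaffected, and $1+\|X\|_{C^2}$ grows by a bounded factor. ∎

## 4. Large $\mu$: proof of Theorem 2

In this section $\mu\ge1$, and we rescale by $\mu^{-1/2}$. The operator becomes $-\Delta+1$ on $\sqrt\mu\,\Omega$. The next estimate holds on the whole critical hyperbola.

**Proposition 4.1.** *Suppose $dM\le R$, where $d$ is the distance to a set of at most $n_0$ points of the closed domain. Put $m=\int u^p$. Then*
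$$
d^Nu^p+d^{N-2}v+d^{N-1}|\nabla v|\le Cme^{-\sigma d},
$$
*with constants depending only on $n_0,R,\Omega,p$.*

*Proof. Step 1.* Let $\mathcal A=\sup d^Nu^p$ and $\mathcal B=\sup d^{N-2}v$. Split the Green representation of $v(x)$ at $|x-y|=\theta d(x)$, where $\theta\le\frac12$. This gives
$$
\mathcal B\le C(\theta^2\mathcal A+\theta^{2-N}m). \tag{4.1}
$$
Next apply (2.3) and Jensen's inequality on $B=B_{d(x)/2}(x)$. Since $v^{pq-1}\le Cd^{-2p-2}$,
$$
u(x)^p\le Cd^{-N}m+Cd^{2p}\sup_Bv^{pq}\le Cd^{-N}(m+\mathcal B).
$$
So $\mathcal A\le C(m+\mathcal B)$. Choosing $\theta$ small gives $\mathcal A+\mathcal B\le Cm$.

*Step 2.* Fix $\sigma$ smaller than the decay rate in (2.1). Let $\mathcal U$ and $\mathcal V$ be the suprema of $e^{\sigma d}u^p$ and $e^{\sigma d}v$ on $\{d\ge1\}$. Step 1 and the Green representation give $\mathcal V\le C(m+\mathcal U)$.

Let $T\ge1$. By the lower bound in (2.1) and Hölder's inequality,
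$$\int_{d\le T}v^q\le C\int_{d\le T+1}u\le C_Tm^{1/p}.$$
On $\{d>T\}$ we have
$$v^q=v^{q-1/p}v^{1/p}\le CT^{-2-2/p}\mathcal V^{1/p}e^{-\sigma d/p}.$$
Insert these bounds in the representation of $u$ where $d\ge T+1$, and use Step 1 elsewhere. We obtain $\mathcal U\le C_Tm+CT^{-2p-2}\mathcal V$. For $T$ large this yields $\mathcal U+\mathcal V\le Cm$.

After decreasing $\sigma$, the bounds on $u^p$ and $v$ follow. The bound on $\nabla v$ follows by splitting its representation at $|x-y|=d(x)/2$. ∎

*Proof of Theorem 2.* Here $2<\tau<3\le N$ and $\gamma=\tau-2<1$. Let $E\le E_1$ and take $S$ from Lemma 3.2 with $R=2$. Then $\#S$ is bounded. By Proposition 4.1,
$$v^q\le Cm^q\sum_{z\in S}|x-z|^{-\tau}e^{-\sigma|x-z|}.$$
Convolution with the kernels in (2.1) gives $u+d|\nabla u|\le Cm^qd^{-\gamma}e^{-\sigma d}$. Writing $u^{p+1}=u\cdot u^p$, we conclude that
$$
|\nabla u||\nabla v|+uv+u^{p+1}+v^{q+1}\le Cm^{q+1}d^{-N-\gamma}e^{-\sigma d}.
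$$
After rescaling, the field of Lemma 3.3 satisfies $|P|\le C\mu^{-1/2}d$. Integrating (2.4) and using $\gamma<1$,
$$
\int uv\le C\mu^{-1/2}m^{q+1}\int d^{1-N-\gamma}e^{-\sigma d}\le C\mu^{-1/2}m^{q+1}.
$$

On the other hand, Proposition 4.1 shows that half of the mass $m$ lies within a bounded distance of $S$. So some ball $B$ of radius $\frac12$ has $\int_Bu^p\ge cm$. By (2.1), $v\ge cm$ on $B$, and then $u\ge cm^q$ on $B$. Hence $\int uv\ge cm^{q+1}$. The two bounds give $\mu\le C$. ∎

## 5. Small $\mu$: proof of Theorem 3(a)

By Lemma 3.2, it suffices to prove the following.

**Proposition 5.1.** *Let $\tau<3$. Given $n_0$ and $R$, there is $\mu_0>0$ with the following property. If $\mu<\mu_0$ and $dM\le R$, where $d$ is the distance to a set of at most $n_0$ points of $\overline\Omega$, then the solution is constant.*

*Proof.* Let $\mu\le1$. Bars denote averages over $\Omega$. Put
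$$
a=u-\bar u,\quad b=v-\bar v,\quad f=u^p-\bar u^p,\quad g=v^q-\bar v^q,\quad m=\|f\|_1,\quad k=\mu\bar u .
$$
We show that $m\le C\mu m$. For small $\mu$ this forces $u$, and hence $v$, to be constant.

*Step 1: integral bounds.* Integrating the equations gives $\mu\bar u=\overline{v^q}$ and $\mu\bar v=\overline{u^p}$. By (2.2), $u\ge c\bar u$ and $v\ge c\bar v$. Therefore
$$
\bar v^q\le Ck,\qquad \bar u^p\le\mu\bar v,\qquad \bar u^{p-1}\bar v^{q-1}\le C\mu^2,\qquad m\le C\mu\bar v. \tag{5.1}
$$
We have
$$-\Delta a+\mu a=g-\bar g,\qquad -\Delta b+\mu b=f-\bar f .$$
So $a$ and $b$ are the potentials of $g$ and $f$ for the kernel $G-1/(\mu|\Omega|)$. In particular $\|b\|_s\le Cm$ for $1\le s<N/(N-2)$.

If $q\le1$, then $|g|\le\bar v^{q-1}|b|$. If $q>1$, then $|g|\le C(\bar v^{q-1}|b|+|b|^q)$, and $q<N/(N-2)$. In both cases $\|a\|_1+\|g\|_1\le C\bar v^{q-1}m$. Since $f^-\le p\bar u^{p-1}|a|$, (5.1) gives
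$$
\int f^-\le C\mu^2m,\qquad \bar v\|g\|_1\le Ckm. \tag{5.2}
$$

*Step 2: pointwise bounds.* Let $\mathcal A=\sup d^N|f|$ and $\mathcal B=\sup d^{N-2}|b|$. Inequality (4.1) holds as before.

The convex function $\Psi(t)=\bar u^{p-1}t+t^p$ satisfies $|f|\asymp\Psi(|a|)$. So (2.3) and Jensen's inequality on $B=B_{d(x)/2}(x)$ give
$$
|f(x)|\le Cd^{-N}m+C\Psi(|\bar g|)+C\sup_B\Psi(d^2|g|).
$$
Since $|\bar g|\le C\bar v^{q-1}m\le C\bar u$, we have $\Psi(|\bar g|)\le Cm$.

Next, $|g|\le Cv^{q-1}|b|$ and $|b|\le Cv$. Also $\bar u^{p-1}v^{q-1}\le Cd^{-4}$. For $q\ge1$ this follows from $\alpha(p-1)+\beta(q-1)=4$, and for $q<1$ it follows from (5.1). Hence
$$
\Psi(d^2|g|)\le C\big(d^2\bar u^{p-1}v^{q-1}+d^{2p}v^{pq-1}\big)|b|\le Cd^{-2}|b| .
$$
So $\mathcal A\le C(m+\mathcal B)$, and (4.1) gives $\mathcal A+\mathcal B\le Cm$. In particular $v\le C\bar vd^{2-N}$. Using (5.1) and (2.2), we obtain
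$$
d^N|f|+d^{N-2}|b|+d^{N-1}|\nabla b|\le Cm,\qquad d^{\gamma+2}|g|+d^\gamma|a|+d^{\gamma+1}|\nabla a|\le Ck. \tag{5.3}
$$

*Step 3: the Pohozaev identity.* Take $X$ from Lemma 3.3. Integration by parts gives
$$
\int(-\Delta a)X\cdot\nabla b+(-\Delta b)X\cdot\nabla a=\int(2-N-\operatorname{tr}P)\nabla a\cdot\nabla b+2P\nabla a\cdot\nabla b .
$$
Let $F_1=\int_{\bar u}^u(t^p-\bar u^p)\,dt$ and $F_2=\int_{\bar v}^v(t^q-\bar v^q)\,dt$. Then $\nabla F_1=f\nabla a$ and $\nabla F_2=g\nabla b$, while $0\le F_1\le fa$ and $0\le F_2\le gb$.

Insert the equations and integrate $X\cdot\nabla F_i$ by parts. By (5.3), each term containing $P$, $\mu$, $\bar f$ or $\bar g$ is at most $Ckm\int d^{1-N-\gamma}\le Ckm$ in absolute value. Thus
$$N\int(F_1+F_2)=(\alpha+\beta)\int\nabla a\cdot\nabla b+O(km).$$
Testing the equations with $a$ and $b$ shows that $\int\nabla a\cdot\nabla b$ equals both $\int fa+O(km)$ and $\int gb+O(km)$. Finally,
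$$NF_1-\alpha fa=\alpha\bar uf+(\alpha-N)\bar u^pa,$$
and likewise for $F_2$. Since $\int a=\int b=0$, we get
$$\alpha\bar u\int f+\beta\bar v\int g=O(km).$$
By (5.2) and $k=\mu\bar u$, this gives $\int f\le C\mu m$. Hence $m=\int f+2\int f^-\le C\mu m$. ∎

## 6. Ground states: proof of Theorem 1

### 6.1 Compactness below $E_0/2$

The two lemmas of this subsection hold on the whole hyperbola.

**Lemma 6.1.** *Let $(u,v)\ne0$ be a bounded nonnegative solution with $\mu\ge0$, on $\mathbb R^N$ or on a half-space with Neumann conditions. Suppose $\int u^{p+1}$ and $\int v^{q+1}$ are at most $E_0/2$. Then $\mu=0$, the domain is a half-space, and $(u,v)$ is a bubble centred on its boundary.*

*Proof.* In the half-space case, reflect evenly. Then $u=(\mu-\Delta)^{-1}v^q$ and $v=(\mu-\Delta)^{-1}u^p$ on $\mathbb R^N$. For $\mu=0$ this is the Riesz representation, with the constant excluded by integrability. The energy $E'$ on $\mathbb R^N$ therefore satisfies
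$$E'\le\int u^p\,(\Gamma*v^q)\le E_0^{-2/N}E'^{\,1+2/N},$$
and the first inequality is strict if $\mu>0$. So $E'\ge E_0$, and the hypothesis forces equality throughout. An even bubble is centred on the reflecting plane. ∎

**Lemma 6.2.** *If $\Lambda_\mu^{-N/2}<E_0/2$, then a ground state exists.*

*Proof.* We use subcritical approximation, as in the Yamabe problem. Let $p_j\uparrow p$ with $p_jq>1$. The operator $(\mu-\Delta)^{-1}:L^{(q+1)/q}\to L^{p_j+1}$ is compact, and its norm tends to $\Lambda_\mu$. A nonnegative maximizer gives a positive solution with exponents $(p_j,q)$, which is classical by the usual subcritical bootstrap. The energies of these solutions tend to $\Lambda_\mu^{-N/2}$.

Suppose the solutions are unbounded. Rescale at a maximum point of $M$, using the exponents $\alpha_j=\frac{2(q+1)}{p_jq-1}$ and $\beta_j=\frac{2(p_j+1)}{p_jq-1}$. This does not increase the energy, because $\alpha_j(p_j+1)=\beta_j(q+1)>N$. The limit is nontrivial and has energy less than $E_0/2$, contradicting Lemma 6.1. So the solutions are bounded, and they converge to a ground state. ∎

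### 6.2 The curvature term

For the rest of this section $\gamma\ge1$. Consider sequences $\mu\ge1$, $\xi\in\partial\Omega$ and $\delta>0$ with
$$L=(\delta\sqrt\mu)^{-1}\to\infty .$$
Note that $\delta L\le1$. Rescale by $\delta$ at $\xi$. Call the new domain $D$, and let $K$ be the Neumann inverse of $-\Delta+L^{-2}$ on $D$.

After a rotation, $D=\{x_N>\varphi(x')\}$ near $0$, where
$$\nabla\varphi=\delta Qx'+O(\delta^2|x'|^2),\qquad \operatorname{tr}Q=(N-1)H(\xi).$$
We use the *flat coordinates* $y=(x',x_N-\varphi(x'))$ on a half-ball $B^+$ of radius $r_0/\delta$, with $r_0=r_0(\Omega)$. They preserve volume and turn $\Delta$ into $\operatorname{div}(A\nabla)$, where
$$
A=I-\delta T_Q+O(\delta^2|y|^2),\qquad T_Q=Qy'\otimes e_N+e_N\otimes Qy' .
$$

For a sequence of functions $a$ on $D$ or $B^+$, write $a\approx U$ if both of the following hold.

* $|a|+\langle x\rangle|\nabla a|\le CUe^{-\sigma|x|/L}$.
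* In flat coordinates, $|a-U|+\langle y\rangle|\nabla(a-U)|=o(U)$ uniformly for $|y|\le\ell$, for every sequence $\ell=o(L)$.

Define $b\approx V$ in the same way.

**Lemma 6.3.** *(a) If $0\le f\le CU^pe^{-\sigma|x|/L}$ and $f\to U^p$ locally uniformly, then $Kf\approx V$.*

*(b) If $0\le b\approx V$ on $D$, then $K(b^q)\approx U$.*

*Proof.* An elementary computation gives
$$
\int\big(|x-y|^{2-N}+\langle x\rangle|x-y|^{1-N}\big)\langle y\rangle^{-s}dy\le
\begin{cases}CV(x),&s>N,\\ CU(x),&s=\tau.\end{cases} \tag{6.1}
$$
Together with (2.1) and $p\gamma>N$, this proves the upper bounds.

Given $\ell=o(L)$, choose $\ell'$ with $1+\ell\ll\ell'\ll L$. Sources outside $B_{\ell'}$ contribute $o(V)$ in (a) and $o(U)$ in (b) on $B_\ell$. The same holds for the gradients multiplied by $\langle x\rangle$.

Inside $B_{\ell'}$, the kernel of $K$ in flat coordinates differs from the half-space kernel by $o(|x-y|^{2-N})$, uniformly. The gradients differ by $o(|x-y|^{1-N})$. This is (G), applied at the scale $|x-y|$.

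Also, uniformly on $B_{\ell'}$, we have $b^q-V^q=o(\langle y\rangle^{-\tau})$, and $f-U^p=o(\langle y\rangle^{-s})$ for a fixed $s\in(N,p\gamma)$. The half-space potentials of $U^p$ and $V^q$ are $V$ and $U$. Now (6.1) finishes the proof. ∎

Define
$$J=\int_0^Lr^NU'V'\,dr\asymp\int_0^LU\,dr .$$
Since $\gamma\ge1$, we have $LU(\theta L)=o(J)$ for each fixed $\theta>0$. Consequently
$$
\int_{\theta L}^\infty Ue^{-\sigma r/L}dr=o(J),\qquad \delta\int_0^\infty rUe^{-\sigma r/L}dr=o(J). \tag{6.2}
$$
For the second estimate, use $\delta\le1/L$, split at $\theta L$, and let $\theta\to0$.

**Lemma 6.4.** *Let $a\approx U$ and $b\approx V$. Let $\Pi=\delta T_{\tilde Q}+O(\delta^2|y|^2)$ with $\tilde Q$ bounded. Then, with a constant $c_N>0$,*
$$\int_{B^+}\Pi\nabla a\cdot\nabla b=\delta J\,\big(c_N\operatorname{tr}\tilde Q+o(1)\big).$$

*Proof.* We have $|\nabla a||\nabla b|\le CU\langle y\rangle^{-N}e^{-\sigma|y|/L}$. By (6.2) we may discard the remainder in $\Pi$. We may also discard the region $|y|>\ell$, for a suitable $\ell=o(L)$. On what remains, replace $a,b$ by $U,V$. Each step costs $o(\delta J)$. Finally,
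$$T_{\tilde Q}\nabla U\cdot\nabla V=2(\tilde Qy'\cdot y')\,y_N|y|^{-2}U'V' .$$
Integration gives the claim with $c_N=2\int_{S^{N-1}_+}\omega_1^2\omega_N\,d\omega$. ∎

**Lemma 6.5 (transplantation).** *Consider either of the following cases.*

*(I) $\mu$ is fixed, $(a,b)=(U,V)$ on the half-space, $E=E_0/2$ and $H_0=0$.*

*(II) $(a,b)$ is a solution on $D$ with energy $E$, $a\approx U$, $b\approx V$, and $H_0=H(\xi)$.*

*Then*
$$\Lambda_\mu E^{1+2/N}\ge E+\delta J\big(c_N(N-1)(H_{\max}-H_0)+o(1)\big).$$

*Proof.* On $B^+$ we have $-\operatorname{div}(A\nabla a)+\kappa a=b^q$, with zero conormal derivative on $\{y_N=0\}$. In case (I), take $A=I$, $Q=0$ and $\kappa=0$. In case (II), $\kappa=L^{-2}$. In both cases $a\approx U$ on $B^+$; in case (I) this holds because $|y|/L$ is bounded there.

Let $D^*,K^*,A^*,Q^*$ correspond to a maximum point of $H$. Let $0\le\chi\le1$ be a cutoff for $B^+$, equal to $1$ for $|y|\le r_0/(2\delta)$. Regard $f=\chi a^p$ and $g=\chi b^q$ as functions on $D^*$, through its flat coordinates. Put $w=K^*f$. Then $w\approx V$ by Lemma 6.3. By (1.2) and the symmetry of $K^*$,
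$$\int gw\le\Lambda_\mu\|f\|_{(p+1)/p}\|g\|_{(q+1)/q}\le\Lambda_\mu E^{1+2/N}.$$
Test the equation for $a$ with $\chi w$ and the equation for $w$ with $\chi a$, and subtract:
$$
\begin{aligned}
\int gw={}&\int\chi^2a^{p+1}+\int\chi(A-A^*)\nabla a\cdot\nabla w\\
&+(\kappa-L^{-2})\int\chi aw+O\Big(\int|\nabla\chi|\,(w|\nabla a|+a|\nabla w|)\Big).
\end{aligned}
$$
The first term is $E+o(\delta)$, because $(p+1)\gamma>N+1$. The third term vanishes in case (II). In case (I) it is $o(\delta J)$ by (6.2), since $L^{-2}=\mu\delta^2$. The last term is $o(\delta J)$ by (6.2), since $|\nabla\chi|\le C\delta^2|y|$. Lemma 6.4 with $\tilde Q=Q^*-Q$ evaluates the second term. ∎

*Proof of Theorem 1(a).* Case (I) with small $\delta$ gives $\Lambda_\mu>(E_0/2)^{-2/N}$ for $\mu\ge1$. By monotonicity this holds for all $\mu>0$. Apply Lemma 6.2. ∎

*Proof of the Corollary.* If $\gamma\ge1$, use the strict inequality just proved. If $\gamma<1$, Theorem 2 and Lemma 6.2 give $\Lambda_\mu\le(E_0/2)^{-2/N}$ for large $\mu$. ∎

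### 6.3 Proof of Theorem 1(b)

*Profile.* Let $\lambda=1/\max M$. The maximum principle gives $\mu\max u\le\max v^q$ and $\mu\max v\le\max u^p$. Hence $\mu\lambda^2\le1$. Rescale by $\lambda$ at a maximum point of $M$ and apply Lemma 6.1 to the limit.

After adjusting the centre and the scale, we are in the setting of Section 6.2, with $M\le C$ and $(u,v)\to(U,V)$ locally uniformly. Since $E<E_0/2$, no energy escapes to infinity. This proves the convergence in norm.

By Lemma 3.1(b), for each $\eta>0$ there is $T$ such that eventually $|x|M(x)\le\eta$ for $|x|\ge T$.

*Pointwise bounds.* Fix $s\in(\beta,N-2)$ and let $\mathcal V=\sup\langle x\rangle^sv$. Writing $v^q=v^{q-1/p}v^{1/p}$, we get
$$v^q\le C_T\mathbf 1_{B_T}+C\eta^{2+2/p}\mathcal V^{1/p}\langle x\rangle^{-2-(s+2)/p}.$$
Both $2+(s+2)/p$ and $s+2$ lie in $(2,N)$. Applying (2.1) twice gives $\mathcal V\le C_T+C\eta^{2p+2}\mathcal V$. For small $\eta$ it follows that $\mathcal V\le C$.

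Taking $s$ close to $N-2$ gives $u\le C\langle x\rangle^{-\gamma'}$ with $p\gamma'>N$. Hence $\int u^p\le C$. Proposition 4.1 with $S=\{0\}$, written in the present variables, now gives $v\le CVe^{-\sigma|x|/L}$. By (2.1) and (6.1), $u\le CUe^{-\sigma|x|/L}$. Lemma 6.3 then shows first that $v\approx V$ and next that $u\approx U$.

*Location.* A ground state satisfies $\Lambda_\mu E^{1+2/N}=E$. So case (II) of Lemma 6.5 gives $H(\xi)\to H_{\max}$.

*Rate.* In (2.4) use the tangent field
$$
X=\big(x',\ x_N-\varphi+x'\cdot\nabla\varphi\big), \tag{6.3}
$$
cut off at distance of order $1/\delta$. Then $2P=\delta T_Q+O(\delta^2|x|^2)$ and $\operatorname{tr}P=O(\delta^2|x|^2)$. Moreover $|\mathcal L|\le CU\langle x\rangle^{-N}e^{-\sigma|x|/L}$. By Lemma 6.4 and (6.2),
$$2L^{-2}\int uv=\delta J\big(c_N(N-1)H_{\max}+o(1)\big).$$
The relations $u\approx U$ and $v\approx V$ imply that eventually $uv\ge cUV$ on $B_{\theta L}$, for some fixed $\theta>0$. With the upper bounds, this gives $\int uv\asymp\int_0^LrU\,dr$. Therefore
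$$\frac{\sqrt\mu}{L}\int_0^LrU\,dr\asymp\int_0^LU\,dr .$$
Inserting the decay of $U$, we find in the four cases of the theorem
$$\sqrt\mu\asymp L,\qquad \sqrt\mu\asymp L/\log^jL,\qquad \sqrt\mu\asymp L^{\gamma-1},\qquad \sqrt\mu\asymp\log L .$$
Since $\delta=1/(L\sqrt\mu)$, these are the stated rates. ∎

## 7. Removing the energy bound: proof of Theorem 3(b)

Assume (C) and $\gamma<1$. There is $C_0$ such that every bubble with centre $\xi$ satisfies $|x-\xi|M(x)\le C_0$. Use Lemma 3.2 with $R=2C_0+2$. We show that the points of $S$ are uniformly separated for $\mu\le1$. Then $\#S$ is bounded, and Proposition 5.1 finishes the proof.

Suppose instead that, along a sequence of solutions, the closest pair $x_1,x_2\in S$ has $|x_1-x_2|\to0$. Rescale so that this distance is $1$.

In all rescalings below, the domain converges to $\mathbb R^N$ or a half-space, and the zeroth-order coefficient tends to $0$. Limits on a half-space are extended by even reflection. By (2.2), the rescaled Green function satisfies
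$$
G\asymp|x-y|^{2-N}+c_*,\qquad |\nabla_xG|\le C|x-y|^{1-N}, \tag{7.1}
$$
where the number $c_*>0$ depends on the scale and on $\mu$.

**Step 1: a blow-up point.** Suppose $M$ stays locally bounded. By (C), the limit is a bubble. It has $M\ge R$ at two points at distance $1$, which is impossible since $2C_0/R<1$.

So by Lemma 3.2, some $z\in S$ at bounded distance from $x_1$ has $M(z)\to\infty$. Replace $z$ by the point of $\{z,x_1,x_2\}$ where $M$ is largest, and choose $z'\in\{x_1,x_2\}\setminus\{z\}$. Translate so that $z=0$, and put $\lambda=1/M(0)\to0$.

On $B_{1/2}$ we have $M\le\min\{2/\lambda,R/|x|\}$. By (C), the solutions converge at scale $\lambda$ to a bubble. Choose $T\to\infty$ so slowly that $T\lambda\to0$ and $\int_{B_{T\lambda}}u^p\le C\lambda^\alpha$. Note also that $\int_{B_\lambda}u^p\ge c\lambda^\alpha$.

Lemma 3.1(a) and the lower bound in (7.1) give
$$\int_{B_{1/2}(z')}u^p\ge cM(z')^{-\alpha}\ge c\lambda^\alpha. \tag{7.2}$$

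**Step 2: choice of scale.** Let $v_2(x)=\int_{|y|>T\lambda}G(x,y)u^p(y)\,dy$. Then $\lambda^\beta v_2(\lambda\,\cdot)\to0$ locally uniformly. Indeed, for each fixed $t$,
$$0\le v_2\le v-\int_{B_{t\lambda}}G^{(1)}u^p,$$
where $G^{(1)}\le G$ is the rescaling of the Green function for $\mu=1$. By (G), at scale $\lambda$ the right side tends to the potential of the limit bubble's source outside $B_t$. This potential tends to $0$ as $t\to\infty$.

Consider $\Theta(r)=\lambda^{-\alpha}r^{-2}\int_{B_r}v_2$. It tends to $0$ whenever $r=O(\lambda)$. By (7.2), $\Theta(\frac12)\ge\kappa$ for a fixed $\kappa>0$. So there is $r\le\frac12$ with $\Theta(r)=\kappa$ and $r/\lambda\to\infty$.

Rescale by $r$, keep the notation, and put $m=\lambda^\alpha\to0$. Then $\int_{B_1}v_2=\kappa m$, and $|x|M\le R$ on $B_1$. The source of $v_2$ has mass at least $cm$ by (7.2), so $c_*\le C$. It follows that
$$\int_{B_1}v+\int_{B_1}u^p\le Cm,\qquad v\ge cm\ \text{ on }B_1 .$$
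Consequently $k=\int_{B_1}u$ satisfies $cm^q\le k\le Cm^{1/p}$.

**Step 3: estimates.** For $x\in B_1$, $s\le1$ and $|x-y|>s$, (7.1) gives
$$G(x,y)+s|\nabla_xG(x,y)|\le Cs^{2-N}\int_{B_1}G(x',y)\,dx' .$$
So Step 1 of Proposition 4.1 applies on $B_1$, with $d=\min\{|x|,1-|x|\}$. Using the Green representations once more, we get on $B_{1/4}$
$$
u^p\le Cm|x|^{-N},\qquad v+|x||\nabla v|\le Cm|x|^{2-N},\qquad u+|x||\nabla u|\le C(m^q|x|^{-\gamma}+k). \tag{7.3}
$$
Since $\alpha pq+N-p\gamma=\alpha$, the last bound gives, for $\rho\le\frac14$,
$$
\int_{T\lambda<|x|<\rho}u^p\le Cm\,(T^{N-p\gamma}+\rho^N). \tag{7.4}
$$

**Step 4: the limit.** By (7.1), the functions $v/m$, $v_2/m$ and $u/k$ are bounded in $W^{1,1}_{\rm loc}$. They converge to nonzero nonnegative superharmonic functions $w$, $w_2$ and $\omega$ on $\mathbb R^N$. The convergence of $v/m$ and $u/k$ is $C^1$ locally in $B_{1/4}\setminus\{0\}$.

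Let $m^q/k\to\kappa_1$ and $k^p/m\to\kappa_2$. Then $\kappa_1^p\kappa_2=\lim m^{pq-1}=0$. Near $0$,
$$-\Delta w=a\delta_0+\kappa_2\omega^p,\qquad -\Delta\omega=\kappa_1w^q,\qquad a>0 .$$
By Fatou's lemma, $-\Delta\omega\ge\kappa_1w^q$ on all of $\mathbb R^N$.

If $\kappa_2>0$, then $\kappa_1=0$, and $\omega$ is bounded near $0$ by (7.3). So in all cases $h=w-a\Gamma$ is $C^1$ near $0$.

By (7.4), $-\Delta w_2$ has no atom at $0$. The nonnegative superharmonic function $w-w_2$ therefore carries the whole atom, and so it is at least $a\Gamma$. Hence $h\ge w_2>0$.

Write $\omega=\omega_s+\omega_r$, where $\omega_s=\kappa_1\Gamma*(a\Gamma)^q$ is a multiple of $|x|^{-\gamma}$. The function $\omega_r$ is nonnegative and superharmonic. It is not identically zero: this follows from $h>0$ if $\kappa_1>0$, and from $\omega\ne0$ if $\kappa_1=0$.

Near $0$,
$$-\Delta\omega_r=\kappa_1\big(w^q-(a\Gamma)^q\big)=O(|x|^{N-2-\tau})=O(|x|^{-1-\gamma}).$$
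So $|\nabla\omega_r|=O(|x|^{-\gamma})$. Thus $\omega_r$ is continuous at $0$, and $\omega_r(0)>0$.

**Step 5: the contradiction.** If the distance from $0$ to the boundary stays bounded below, take $X=x$. Otherwise take the field (6.3), based at the boundary point nearest to $0$. In both cases $X\to x$ and $|P|\le o(1)|x|$ near $0$.

By (2.4), (7.3) and $\gamma<1$, we have $\int_{B_\rho}|\operatorname{div}\mathcal J|=o(mk)$ for small fixed $\rho$. Let $\chi$ be a radial cutoff for $B_\rho$, equal to $1$ near $0$. Dividing by $mk$ and passing to the limit, we get $\int\nabla\chi\cdot\mathcal J_\infty=0$, where
$$
\mathcal J_\infty=(x\cdot\nabla\omega+\alpha\omega)\nabla w+(x\cdot\nabla w+\beta w)\nabla\omega-\Big(\nabla\omega\cdot\nabla w-\frac{\kappa_2\omega^{p+1}}{p+1}-\frac{\kappa_1w^{q+1}}{q+1}\Big)x .
$$
The terms involving only $\omega_s$ and $a\Gamma$ cancel. Their sum is a multiple of
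$$(\gamma-\alpha)(N-2)-\beta\gamma+\frac{\gamma(N-2-\gamma)}{q+1},$$
which vanishes because $\gamma=(q+1)\alpha$ and $\alpha+\beta=N-2$.

The terms involving $h$, $\nabla\omega_r$ or $\kappa_2$ are $O(|x|^{2-N-\gamma})$. Hence
$$\mathcal J_\infty=\alpha a\,\omega_r(0)\nabla\Gamma+o(|x|^{1-N}).$$
Letting $\rho\to0$ gives $\alpha a\,\omega_r(0)=0$, a contradiction. ∎
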